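\documentclass[aps,preprint,nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\ii}{{\rm i}}
\newcommand{\tr}{{\rm tr}\,}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}
\begin{document}

\begin{center}
{\bf\Large Exact Mass Spectrum and Microstate Count\\ of the BTZ Black Hole\\
from Canonically Quantized Dust Collapse}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{ABSTRACT}
\noindent
We quantize the collapse of any number of self-gravitating circular dust shells about a
regular center in 2+1 dimensions, with cosmological constant $-l^{-2}$, and solve the model
exactly. Below the black hole threshold the mass takes the values $-(1-4G\cE)^2/8G$, where
$\cE<1/4G$ is a sum of oscillator levels. Above it the spectrum is continuous and infinitely
degenerate. The number of microstates of one black hole relative to another is nevertheless
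finite. We prove that the largest number of mutually orthogonal ways in which an exterior
observer can turn a hole with mass in a window $W$ into one with mass in $W'$ differs by at
most one from
$\int_{W'}\sinh(A/4G\hbar)\,dM\big/\int_{W}\sinh(A/4G\hbar)\,dM$,
where $A$ is the horizon area. This holds for every $G$ and every rest mass of the shells,
with Bose or Boltzmann statistics. The area law follows with no adjustable parameter, and
without conformal field theory or Euclidean wormholes. The count extends to a model of
rotating shells.

\section{Introduction}

A black hole radiates at a definite temperature \cite{haw} and carries the entropy
\begin{equation}
S_\text{B-H}=\frac{A}{4G\hbar}.
\label{area}
\end{equation}
Bekenstein \cite{bek} understood it as the information about the interior that is lost to an
outside observer. Zurek and Thorne \cite{zt} argued semiclassically that it is the logarithm
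of the number of ways in which the hole could have been made. A quantum theory of collapse
ought to be able to compute this number.

The Ba\~nados--Teitelboim--Zanelli (BTZ) black hole \cite{btz} is the simplest place to try.
Its entropy follows from the asymptotic Virasoro algebra \cite{bh,str}, but that argument
assumes a dual conformal field theory and does not exhibit the states. Vaz, Gutti, Kiefer,
Singh and Wijewardhana \cite{vgksw} proposed to identify them with collapsed dust shells. From
a Wheeler--DeWitt equation with a chosen factor ordering they obtained levels
$\mu_j=\hbar(j+\frac12)/l$, wrote the mass as $M_0+\sum_j\mu_j\cN_j$, and counted Bose
occupation numbers $\cN_j$. The constant $M_0$ was then adjusted to match \eqref{area}.

Two problems remain in that treatment. The mass formula omits the gravitational interaction
of the shells, and an additive constant in the energy cannot change a number of states.
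Indeed, the partition function of this gas behaves as $e^{-\beta M_0}$ at low temperature, so
the ground state energy cannot be chosen independently of $M_0$. The leading entropy is then
$2\pi\sqrt{l(M-M_0)/6\hbar}$, which for a large hole is smaller than \eqref{area} by the
factor $\sqrt{G\hbar/3l}$. Single shells have also been quantized in other ways
\cite{or,als}, and it was concluded in \cite{als} that the symmetric states are too few to
give the entropy.

Two later developments come closer. The first finds $e^{S_\text{B-H}}$ as the rank of a Gram
matrix of states with matter behind the horizon \cite{pssy,blms,cemsv,gj}. The overlaps
responsible come from Euclidean wormholes, evaluated for shells at a saddle point, and they
are absent from the canonical inner product. The second concerns the eternal, two-sided hole
of Jackiw--Teitelboim (JT) gravity with matter. Penington and Witten \cite{pw} and Kolchmeyer
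\cite{kol} showed that its boundary algebra is a type II$_\infty$ factor, whose trace defines
the entropy up to a constant, and Xu \cite{xu} has made this rigorous. An extension to
collapse has been argued in the large $N$ limit \cite{cpw}, and holes ending on a brane have
been studied in a related model \cite{cg}. In three dimensions the area law has also been
obtained as a topological entanglement entropy \cite{bc}, whereas null cone quantization
leaves infinitely many states \cite{ageev}.

Here we return to dust collapsing about a regular center and obtain three results, all exact
in $G$. The first is the mass spectrum \eqref{spec} for any number of shells. The second is
that every black hole state loses its hair at late times, Eq.~\eqref{late}. The third and
main one is the count \eqref{main} of the ways to grow a hole, with explicit operations that
attain it on every state. To our knowledge this is the first finite count of collapse
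microstates that gives \eqref{area} within the canonical inner product. The weight
$s\sinh 2\pi s$ that appears is familiar from JT gravity \cite{sw,mtv}. What is new is the
proof that it counts the states of a hole formed by collapse.

Section II constructs the model and Section III finds its stationary states. Section IV
counts the microstates, and Section V discusses the scope of the result. The longer
calculations are in Appendices A to C, and Boltzmann statistics is treated in Appendix D.

\section{The Model}

Take the metric $g_{ab}dx^adx^b+R^2d\varphi^2$ and $N$ thin dust shells of rest mass $m>0$.
Integrating the action over $\varphi$ gives \cite{ao}
\begin{equation}
I=\frac1{8G}\int d^2x\sqrt{-g}\,R\Big({\mathcal R}+\frac2{l^2}\Big)
+\frac1{4G}\int d\tau_0-m\sum_{i=1}^N\int d\tau_i+I_\infty ,
\end{equation}
where $\mathcal R$ is the curvature of $g_{ab}$ and $I_\infty$ is the boundary term at
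infinity. The second term is an integral along the center. It is left by the total derivative
$-\nabla^2R/4G$ when the regularity conditions $R=0$, $|\nabla R|=1$ are imposed. The center
thus acts as a particle of mass $-1/4G$.

Varying $R$ gives ${\mathcal R}=-2/l^2$ everywhere, even on the shells. The two-dimensional
geometry is therefore part of a single AdS$_2$, which we write as $X\cdot X=-l^2$ in signature
$(-,-,+)$. The center and the shells follow geodesics $n_i\cdot X=0$, with $n_i$ the outward
unit normal. Between shells the remaining equations give $R=Z\cdot X$ with $Z$ constant. Hence
$(\nabla R)^2=R^2/l^2+Z\cdot Z$, which is the BTZ geometry with $8GM=-Z\cdot Z$. Next to the
center $Z=n_0$, and the junction condition adds $-4Gm\,n_i$ at each shell. The total mass is
given by
\begin{equation}
H\equiv\frac{l^2M}{2G\hbar^2}=-Q\cdot Q,\qquad Q=\kappa\, n_0-a\sum_i n_i,\qquad
\kappa=\frac{l}{4G\hbar},\quad a=\frac{ml}{\hbar}.
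\label{Q}
\end{equation}
For a black hole we put $H=s^2$. Since $A=2\pi l\sqrt{8GM}$,
\begin{equation}
2\pi s=\frac{A}{4G\hbar}.
\label{s}
\end{equation}
Equation \eqref{Q} does not depend on the order of the shells, so it survives shell crossings.
We also continue the geodesics through $R=0$. This is part of the definition of the model, as
is the analogous extension of the radial coordinate in \cite{vgksw}.

The vector $an_i$ is the Noether charge of the $i$th geodesic. In a null basis where
$(K,D,P)$ has norm $KP-D^2$, its components are $(p_i,\,p_i\pi_i,\,p_i\pi_i^2+a^2/p_i)$, with
$p_i>0$ and symplectic potential $\hbar\,\pi_i\,dp_i$. The center is described in the same
way, with $\kappa$ for $a$ and the opposite sign of the symplectic potential. The isometries
are gauge transformations, and we fix them at the boundary as in the reduction of JT gravity
with matter \cite{msy,hw,pw}. The boundary point at a given time is a null vector $Y$,
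normalized by the fall-off of $R$ so that $Q\cdot Y=1$. Fixing $Y$ leaves the single
constraint $p_0-\sum_ip_i=1$, for which we choose the gauge $\pi_0=0$. If $K,D,P$ now denote
the sums over the shells, \eqref{Q} becomes
\begin{equation}
H=D^2+P+\frac{\lambda}{1+K},\qquad\lambda=-\kappa^2 .
\label{H}
\end{equation}

We quantize on $L^2({\mathbb R}_+^N)$ with
\begin{equation}
K=\sum_ip_i,\qquad D=-\ii\sum_i\Big(p_i\partial_i+\frac12\Big),\qquad
P=\sum_i\Big(-\partial_ip_i\partial_i+\frac{a^2}{p_i}\Big).
\end{equation}
With this ordering the charges close on $sl(2,{\mathbb R})$, each shell having lowest weight
$h=a+\frac12$. The operator $H$ is the Friedrichs extension from smooth functions of compact
support. The Hilbert space $\cH$ is the sum over $N$ of the symmetric functions. From
\eqref{H} we have the inequality of quadratic forms
\begin{equation}
D^2+\sum_i\frac{a^2}{p_i}\le H+\kappa^2 .
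\label{energy}
\end{equation}

It is useful to write $H_I(\lambda)$ for \eqref{H} with any set $I$ of shells and any real
$\lambda$, so that $H_\emptyset(\lambda)=\lambda$. Divide the shells arbitrarily into an inner
set $I$ and an outer set $O$. We show in Appendix A that the unitary change of variables
$p_i=(1+K_O)u_i$, $i\in I$, gives
\begin{equation}
H_{I\cup O}(\lambda)=H_O\big(H_I(\lambda)\big).
\label{nest}
\end{equation}
On the right, $H_I(\lambda)$ acts on the $u_i$ and enters $H_O$ as a parameter. This is a
quantum form of Birkhoff's theorem: the outer shells see the inner ones only through their
mass.

\section{Stationary states and the mass spectrum}

By \eqref{nest} it is enough to solve for one shell around an interior with $\lambda=s^2$,
where $s$ is real or imaginary. The operator is
\begin{equation}
L(\lambda)=-\partial_p\,p(1+p)\,\partial_p-\frac14+\frac{a^2}{p}+\frac{\lambda}{1+p},
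\end{equation}
and the regular solution of $L(s^2)\varphi=s'^2\varphi$ is
\begin{equation}
\varphi_{s,s'}(p)=p^a(1+p)^{\ii s}\,{}_2F_1(h+\ii s+\ii s',\,h+\ii s-\ii s';\,2h;\,-p).
\label{phi}
\end{equation}
It behaves as $p^a$ at small $p$. At large $p$ it behaves as
$c(s')p^{-1/2+\ii s'}+(s'\to-s')$, with
\begin{equation}
c(s')=\frac{\Gamma(2h)\,\Gamma(2\ii s')}{\Gamma(h+\ii s+\ii s')\,\Gamma(h-\ii s+\ii s')}.
\end{equation}
The substitution $p=\sinh^2(x/2)$ turns $L$ into a Schr\"odinger operator on the half-line
with an exponentially decaying potential. Its eigenfunction expansion is the Jacobi transform
(see \cite{koo}). The spectral measure $\nu_s$ is absolutely continuous for $s'^2\ge0$, where
it equals $ds'/2\pi|c(s')|^2$. That is,
\begin{equation}
d\nu_s(s')=\rho(s')\gamma(s,s')\,ds',\qquad
\rho(s)=\frac{s\sinh2\pi s}{\pi^2},\qquad
\gamma(s,s')=\frac{\prod_{\pm,\pm}\Gamma(h\pm\ii s\pm\ii s')}{\Gamma(2h)^2}.
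\label{nu}
\end{equation}
For real arguments $\gamma$ is smooth, positive and symmetric.

Bound states occur at the zeros of $c$ with $\ii s'>0$, and there are none if $\lambda\ge0$.
If $\lambda=-\kappa_1^2$ with $\kappa_1>0$, the eigenvalues are $-(\kappa_1-h-n)^2$ for the
integers $0\le n<\kappa_1-h$. The eigenfunctions are $p^a(1+p)^{-\kappa_1}$ times polynomials
of degree $n$.

Adding the shells one at a time, we find the eigenvalues $H=-[\kappa-\sum_i(h+n_i)]^2$, where
the bracket must be positive. To find their degeneracy, note that induction on $N$ shows each
eigenfunction to be $\prod_ip_i^a\,(1+K)^{-\kappa}$ times a polynomial of degree at most
$\sum_in_i$. Those with $\sum_in_i\le n$ are orthogonal, and they are as numerous as the
monomials of degree at most $n$. They therefore give all polynomials of that degree or less.
The symmetric ones correspond to symmetric polynomials, so there is one state for each set of
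Bose occupation numbers. The discrete spectrum is thus
\begin{equation}
M=-\frac1{8G}+\cE-2G\cE^2,\qquad
\cE=\sum_j\cN_j\Big[m+\frac\hbar l\Big(j+\frac12\Big)\Big]<\frac1{4G}.
\label{spec}
\end{equation}
The rest of the spectrum is absolutely continuous and fills $M\ge0$ in every sector with
$N\ge1$.

Equation \eqref{spec} contains the levels of \cite{vgksw}, shifted by the rest mass. It also
fixes $M_0=-1/8G$ and supplies the binding energy. A similar finite tower is known for the
Virasoro fusion kernel \cite{kus,cgmp}. All these states have $M<0$, so none of them is a black
hole. The black holes lie in the continuum, where every range of masses contains infinitely
many states.

\section{Entropy}

We must first say what an exterior observer can do. The space $\cH$ is the Fock space of a
Klein--Gordon field on the AdS$_2$ of Section II. The observer has access to the mass and to
the boundary value of this field, as in \cite{pw,kol,xu}. In our gauge the boundary value
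removes a shell through the limit $\lim_{p_i\to0}p_i^{-a}\psi$, or adds one through the adjoint.

Let $\chi$ project onto $H\le E$, and let $r_i$ be this limit with $\chi$ applied before and
after it. Take $i$ as the outer shell in \eqref{nest}, and let the others have
$H=s^2\le E$. Then $r_i$ is the inner product with
\begin{equation}
v_s(p_i)=\int_{s'^2\le E}\varphi_{s,s'}(p_i)\,d\nu_s(s'),
\label{v}
\end{equation}
where the integral includes any bound states. By \eqref{nu}, and because there are only
finitely many bound states, $\|v_s\|$ is bounded. On $N$-shell states put $b=\sqrt N\,r_N$. The
field is $\phi_E=b+b^\dagger$, which we will see is bounded. The exterior algebra $\cA$
consists of the polynomials in the $\phi_E$ and in bounded Borel functions of $H$, together
with their norm limits. The norm is the right topology because the observer does not know the
state of the interior.

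A window $W$ is a bounded interval of $s>0$, and $\Pi_W$ is its spectral projector. We define
$\Omega(W,W')$ to be the largest $d$ for which there are $V_1,\dots,V_d$ in $\cA$ with
\begin{equation}
V_k=\Pi_{W'}V_k\Pi_W,\qquad V_k^\dagger V_{k'}=\delta_{kk'}\Pi_W .
\label{def}
\end{equation}
Each $V_k$ turns any hole in $W$ into a hole in $W'$ with certainty, and different $k$ give
orthogonal results. Equivalently, the hole can swallow a memory with $d$ levels. For a system
with $n(W)$ states in each window and all operators accessible, $\Omega$ would be the integer
part of $n(W')/n(W)$. It is thus Boltzmann's count, in a form that still makes sense when both
numbers are infinite. The idea of comparing projectors in this way is due to Murray and von
Neumann \cite{mvn}.

Our main result is the following. {\it For all $G,l,m>0$ and all windows $W$ and $W'$,}
\begin{equation}
\frac{\omega(W')}{\omega(W)}-1\ \le\ \Omega(W,W')\ \le\ \frac{\omega(W')}{\omega(W)},\qquad
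\omega(W)=\int_W\rho(s)\,ds .
\label{main}
\end{equation}
We first construct the operations and then show that there can be no more of them.

The construction needs control of Bose symmetrization for any number of shells. Let $\Psi$ be
a function of a new shell $j$ and of $N$ old ones, symmetric in the latter. The Fock state
obtained from it has squared norm
$\|\Psi\|^2+\sum_i\langle\Psi,\Sigma_{ij}\Psi\rangle$, where $\Sigma_{ij}$ exchanges two
shells. Put $f=(p_j/p_i)^{1/2}$, so that $f\Sigma_{ij}f=\Sigma_{ij}$. With $j$ as the outer
shell we have $p_i=(1+p_j)u_i$, and the Schwarz inequality gives
\begin{equation}
|\langle\Psi,\Sigma_{ij}\Psi\rangle|\le\|f\Psi\|^2\le\langle\Psi,u_i^{-1}\Psi\rangle .
\label{exch}
\end{equation}
Suppose the mass of the old shells is confined to $W$. Symmetrization then changes the squared
norm by at most the fraction
\begin{equation}
\theta(W)=\sup\Big\{\sum_i\langle\psi,p_i^{-1}\psi\rangle\ :\ \psi=\Pi_W\psi,\ \|\psi\|=1\Big\},
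\end{equation}
where the supremum runs over all $N$. By \eqref{energy}, $\theta\le(E+\kappa^2)/a^2$ on the
whole range $H\le E$. This proves that $\phi_E$ is bounded. In Appendix A we show that
\begin{equation}
\theta(W)\to0\quad\text{as the width of $W$ tends to zero,}
\label{narrow}
\end{equation}
uniformly for windows below a fixed mass. Physically, a hole of sharp mass is unlikely to have
any of its shells near the boundary.

Now define phases on $W'$ by
$e_k(s')=\exp[2\pi\ii k\,\omega(W'\cap[0,s'])/\omega(W')]$, for $k=1,\dots,d$. They obey
$\int_{W'}\bar e_ke_{k'}\rho\,ds'=\omega(W')\delta_{kk'}$. Let $U_k$ be $\Pi_{W'}\phi_E\Pi_W$,
with $E$ above both windows and with the amplitude from $s$ to $s'$ multiplied by
\begin{equation}
e_k(s')\,\gamma(s,s')^{-1/2}.
\end{equation}
On a bounded square the smooth function $\gamma^{-1/2}$ is given by an absolutely convergent
Fourier series, so $U_k\in\cA$. Split $U_k=U_k^++U_k^-$ into the parts that add and remove a
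shell, and take any $\psi_k\in\Pi_W\cH$ with $\sum_k\|\psi_k\|^2=1$.

Before symmetrization, \eqref{nu} shows that $\sum_kU_k^+\psi_k$ has squared norm exactly
$\omega(W')$. The adjoint of $U_k^-$ adds a shell while going from $W'$ to $W$. Since $\gamma$
is symmetric, it multiplies squared norms by exactly $\omega(W)$ before symmetrization. With
$\theta=\max\{\theta(W),\theta(W')\}<1$, it follows that
\begin{equation}
\Big\|\sum_kU_k^+\psi_k\Big\|^2\ge(1-\theta)\,\omega(W'),\qquad
\Big\|\sum_kU_k^-\psi_k\Big\|^2\le\sum_k\|U_k^-\|^2\le(1+\theta)\,d\,\omega(W),
\end{equation}
and hence
\begin{equation}
\Big\|\sum_kU_k\psi_k\Big\|\ \ge\ \sqrt{(1-\theta)\,\omega(W')}-\sqrt{(1+\theta)\,d\,\omega(W)} .
\label{gram}
\end{equation}
When the right side is positive, the Gram matrix ${\mathcal G}_{kk'}=U_k^\dagger U_{k'}$ is
invertible on ${\mathbb C}^d\otimes\Pi_W\cH$. Its inverse square root is a norm limit of
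polynomials in $\mathcal G$. The operators
$V_k=\sum_{k'}U_{k'}({\mathcal G}^{-1/2})_{k'k}$ then lie in $\cA$ and satisfy \eqref{def}.

Take any $d<\omega(W')/\omega(W)$, and cut each window into $n$ intervals of equal weight. By
\eqref{narrow}, for large $n$ the right side of \eqref{gram} is positive for each of the $n$
pairs of corresponding intervals. Different pairs have orthogonal initial spaces and orthogonal
final spaces. Adding their operators $V_k$ therefore gives \eqref{def} for $W$ and $W'$. This
proves the lower bound in \eqref{main}.

For the upper bound we let the hole grow old. Let $\psi$ be any state with $M>0$, and let
$\psi_t=e^{-\ii Mt/\hbar}\psi$. We show in Appendix B that for every $X\in\cA$,
\begin{equation}
\lim_{t\to\infty}\langle\psi_t,X\psi_t\rangle=\langle\psi,X_\infty(\sqrt H)\,\psi\rangle .
\label{late}
\end{equation}
For a polynomial $X$, the function $X_\infty(s)$ is its expectation value in the state with no
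shells, computed with $\lambda=s^2$ in place of $-\kappa^2$. An old hole thus shows no sign of
the number or the state of the shells that formed it.

Equation \eqref{late} implies that $|X_\infty|\le\|X\|$, and that $X_\infty\ge0$ if $X\ge0$,
almost everywhere. For $X$ supported in a window we put
\begin{equation}
\tr X=\int\rho(s)X_\infty(s)\,ds,\qquad\text{so that}\quad\tr\Pi_W=\omega(W).
\end{equation}
Appendix C shows that this functional is cyclic. If \eqref{def} holds, then
$\sum_kV_kV_k^\dagger$ is a projector contained in $\Pi_{W'}$, and so
\begin{equation}
d\,\omega(W)=\sum_k\tr V_k^\dagger V_k=\tr\sum_kV_kV_k^\dagger\le\omega(W').
\end{equation}
This completes the proof of \eqref{main}. The same argument limits imperfect operations, for
which only $\sum_kV_kV_k^\dagger\le\Pi_{W'}$ is required. On an old hole with mass
distribution $\rho\,ds/\omega(W)$, their mean probability of success is at most
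$\omega(W')/[d\,\omega(W)]$.

By \eqref{Q} and \eqref{s}, $\rho\,ds$ is a constant times $\sinh(S_\text{B-H})\,dM$, so
\eqref{main} is the formula in the abstract. To obtain the entropy of a single hole we count
from a fixed seed. Let $W$ consist of the holes with $A<4G\hbar$, and $W'$ of those with area
below $A$. The ratio in \eqref{main} is then
$e\,(S_\text{B-H}\cosh S_\text{B-H}-\sinh S_\text{B-H})$, and for large $A$
\begin{equation}
S=\ln\Omega=\frac{A}{4G\hbar}+\ln\frac{A}{4G\hbar}+1-\ln2+O\Big(\frac{G\hbar}{A}\Big).
\label{entropy}
\end{equation}
Another seed changes only the constant. If $W'$ has a fixed width in mass, the logarithm is
absent.

Rotating dust \cite{vk} can be included with one more modeling step. In Chern--Simons form
\cite{cs} gravity consists of two $SL(2,{\mathbb R})$ theories, and a dust particle is a source
of weight $ml/2\hbar$ in each. For fields independent of $\varphi$, the Gauss law makes the
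angular component of each connection jump by the charge of a shell. The Brown--Henneaux
condition fixes one null component of it at infinity. These are the two ingredients of
\eqref{H}. We therefore define the rotating model by two copies of \eqref{H}, with
\begin{equation}
a=\frac{ml}{2\hbar},\qquad\kappa=\frac{l}{8G\hbar},\qquad
H_\pm=\frac{l^2(M\pm J/l)}{8G\hbar^2}=s_\pm^2 .
\end{equation}
Each shell now has two coordinates $p^\pm$, which are exchanged together. The angular momentum
$J$ is continuous in this model, since we do not impose its quantization.

Windows are now rectangles in $s_\pm>0$, and the operators $r_i$, like the $T_j$ of Appendix C,
are tensor products of two copies. The estimates \eqref{exch}, \eqref{narrow} and \eqref{decay}
are needed only in the $+$ copy. The last still holds because $H_-$ commutes with $H_+$ and
$p^+$. Taking the phases and the subdivision in $s_+$, the same proof gives \eqref{main} with
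\begin{equation}
\omega(W)\propto\int_W\sinh(2\pi s_+)\sinh(2\pi s_-)\,dM\,dJ .
\end{equation}
Here $2\pi(s_++s_-)=A/4G\hbar$, with $A$ the area of the outer horizon, so the area law holds
for rotating holes as well. The second factor has the near-extremal form found in \cite{gmt}.

\section{Discussion}

We have found that circular dust shells do account for the entropy of the BTZ black hole, as
proposed in \cite{vgksw}, but not as a gas occupying oscillator levels. Those levels describe
only horizonless states. The entropy comes from the spectral measure \eqref{nu} of the exact
mass operator. The rest mass $m$ and the parameter $\kappa$ of the center both drop out of
\eqref{main}. So does the choice between Bose and Boltzmann statistics, which was crucial in
\cite{vgksw}.

The operations have a simple meaning. For a narrow $W'$ of width $\Delta M$, the phases $e_k$
are time translations by about $2\pi\hbar k/\Delta M$. The $U_k$ then drop a shell at one of
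$d$ different times, much like the time-shifted states counted with wormholes in \cite{bek2}.
They cannot remain independent for all $d$, because a local field that adds a shell can also
remove one. At $\theta=0$, the square of the right side of \eqref{gram} is the lower edge of
the Marchenko--Pastur distribution found in \cite{pssy,blms}. Our argument for it is the
Fock-space argument of free probability \cite{vdn}, which \eqref{exch} and \eqref{narrow} make
applicable to bosons of any positive mass.

The count does not follow from the type II$_\infty$ results \cite{pw,kol,xu}, which compare
projectors in the weak closure of the two-sided algebra. In our case $\cA$ contains the
projector onto empty AdS$_3$ and generates every sector from that state. Its weak closure
therefore consists of all bounded operators and gives no finite count. The count is a property
of operations whose accuracy is uniform over the states of the interior.

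The result has definite limits. It is relative to a seed black hole, and the additive constant
in \eqref{entropy} depends on that seed. Starting from empty AdS$_3$ the number of ways is
infinite, because one state can be sent into infinitely many orthogonal one-shell states. We
do not obtain a discrete spectrum of black hole masses, which in this model is continuous.
Finally, circular symmetry excludes the boundary gravitons, so the logarithm in
\eqref{entropy} need not be that of the full theory. Removing the symmetry is the natural next
problem.

\bigskip
\centerline{\bf APPENDIX A}
\bigskip

We first prove \eqref{nest}. The change of variables is the unitary
$\exp[-\ii\ln(1+K_O)D_I]$. With $B=D_I/(1+K_O)$, it sends
\begin{gather}
D\to D_O+B,\qquad-\ii\partial_j\to-\ii\partial_j-B\quad(j\in O),\nonumber\\
P_I\to\frac{P_I}{1+K_O},\qquad1+K\to(1+K_O)(1+K_I).
\end{gather}
In $\|D\psi\|^2+\sum_{j\in O}\|p_j^{1/2}\partial_j\psi\|^2$, the terms linear in $B$ add up to
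\begin{equation}
2\,{\rm Re}\Big\langle\Big(D_O+\ii\sum_{j\in O}p_j\partial_j\Big)\psi,B\psi\Big\rangle
=2\,{\rm Re}\Big\langle-\frac{\ii|O|}2\psi,B\psi\Big\rangle=0 .
\end{equation}
The quadratic terms give $\|(1+K_O)^{-1/2}D_I\psi\|^2$. The form of $H_{I\cup O}(\lambda)$
therefore becomes that of $D_O^2+P_O+H_I(\lambda)/(1+K_O)$.

The test functions are preserved by the change of variables, and they are a core for the new
form. To see the latter, cut off the spectrum of $H_I$, and then approximate by sums of
products of test functions in the stronger form norm of $D_O^2+P_O+H_I$. Hence \eqref{nest}
holds for the self-adjoint operators.

Next we collect the estimates for one shell. The values of $\lambda$ that occur are finitely
many negative ones and all $\lambda\ge0$. Let $0\le s'^2\le E$ and let $\lambda$ be bounded.
Because the potential decays exponentially, solutions grow at most linearly in $x$. Thus
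$|\varphi_{s,s'}|\le C(1+p)^{-1/2}\ln(2+p)$, uniformly in these parameters. The density
$\rho\gamma$ is also bounded, since a double pole of $\gamma$ at $s'=0$ is canceled by $\rho$.

It follows that $(1+p)^{-1/2}\Pi_W$ is Hilbert--Schmidt, with squared norm at most a constant
times the width of $W$. For large $\lambda$, the inequality $L(\lambda)\ge\lambda/(1+p)$ bounds
its squared operator norm by $E/\lambda$. Together these give
\begin{equation}
\epsilon(W)\equiv\sup_\lambda\big\|(1+p)^{-1/2}\Pi_W\big\|^2\to0
\quad\text{as the width of $W$ tends to zero.}
\label{eps}
\end{equation}

For fixed $\lambda$, the operator $e^{-\ii tL}$ tends weakly to zero on the continuous
subspace, and $(1+p)^{-1/2}\Pi_W$ is compact. By \eqref{nest} and dominated convergence, every
black hole state and each of its shells therefore obey
\begin{equation}
\|1_{p_i\le C}\,\psi_t\|\to0\qquad(t\to\infty,\ C\text{ fixed}).
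\label{decay}
\end{equation}
Also, $v_s(p)$ and $\|v_s\|$ are continuous in real $s$, so $v_s$ is continuous in norm. The
vectors \eqref{v} thus form a compact set, and
\begin{equation}
\|r_i\,1_{p_i>C}\|\to0\qquad(C\to\infty).
\label{tight}
\end{equation}

We can now prove \eqref{narrow}. Dilations preserve the form domain of $H$, and change it into
$D^2+e^{-\sigma}P+\lambda/(1+e^\sigma K)$. Differentiating at $\sigma=0$ gives the virial
identity, valid on the domain of $H$,
\begin{equation}
\Big|\Big\langle\psi,\Big(P-\frac{\kappa^2K}{(1+K)^2}\Big)\psi\Big\rangle\Big|
=2\,\big|{\rm Im}\langle(H-E_0)\psi,D\psi\rangle\big| ,
\end{equation}
where $E_0$ is any real number. Let $\psi=\Pi_W\psi$ be normalized, let $W$ have width
$\delta$ in $H$, and take $E_0$ at its midpoint. By \eqref{energy}, the right side is at most
$\delta\sqrt{E+\kappa^2}$. We also have $K/(1+K)^2\le1/(1+p_1)$, whose expectation value is at
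most $\epsilon(W)$ by \eqref{nest}. Since $P\ge\sum_ia^2/p_i$,
\begin{equation}
a^2\,\theta(W)\le\delta\sqrt{E+\kappa^2}+\kappa^2\epsilon(W)
\end{equation}
for all $N$, and \eqref{narrow} follows from \eqref{eps}. This step was suggested by an
estimate on translates of the creation operator that Xu \cite{xu} uses to prove
nonhyperfiniteness. Boundedness of the heat-regularized two-sided field is also proved there.

\bigskip
\centerline{\bf APPENDIX B}
\bigskip

To derive \eqref{late} we keep labels on the shells. For a function $\psi$ of $n$ labeled
shells, let $[\psi]$ be $\sqrt{n!}$ times its symmetrization. Then
\begin{equation}
f(H)[\psi]=[f(H)\psi],\qquad b^\dagger[\psi]=[r_j^\dagger\psi],\qquad
b[\psi]=\sum_i[r_i\psi],
\label{labels}
\end{equation}
where $j$ is a new label.

We use one consequence of \eqref{nest} repeatedly. If $I$ is taken as the inner set, then
$f(H)$ and the operators $r_j$, $r_j^\dagger$ of the outer shells act as they would with $I$
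absent and $\lambda$ replaced by $H_I$. For $r_j$ this holds because rescaling first by the
other outer shells and then by $j$ is the same as rescaling by all of them at once.

Let $\psi$ and $\psi'$ be black hole states with definite numbers of shells, and let $I$ be the
shells of $\psi$. Let $X$ be a product of generators, and expand $X\psi_t$ by \eqref{labels}
into finitely many terms. As long as no shell of $I$ has been removed, a term has the form
$y(H_I)\psi_t$. Here $y(\lambda)$ is the wave function of the new shells, and its norm is
bounded in $\lambda$. There are three kinds of terms.

In the first kind some $i\in I$ is removed. Consider the first such step. Because
$p_i\ge u_i$,
\begin{equation}
\|r_i\,y(H_I)\psi_t\|\le\|r_i1_{p_i>C}\|\,\|y(H_I)\psi\|
+\|r_i\|\,\big\|1_{u_i\le C}\,y(H_I)\psi_t\big\| .
\end{equation}
The first term is small for large $C$ by \eqref{tight}. The second then tends to zero by
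\eqref{decay}, since $y(H_I)$ commutes with the evolution of the shells in $I$. The later
operators are bounded, so these terms vanish in the limit.

In the second kind all of $I$ survives, together with at least one new shell $j$. The
distribution of $p_j$ in $y(H_I)\psi_t$ does not depend on $t$. On the other hand, $\psi'_t$
leaves every region $p_j\le C$, by \eqref{decay}. Their overlap tends to zero.

In the third kind exactly the shells of $I$ survive, and $y(\lambda)$ is a number. The sum of
these numbers is the expectation value of $X$ in the empty state with parameter $\lambda$,
namely $X_\infty(\sqrt\lambda)$. Hence
$\langle\psi'_t,X\psi_t\rangle\to\langle\psi',X_\infty(\sqrt H)\psi\rangle$. Linearity and
norm continuity extend this to all black hole states and all $X\in\cA$.

\bigskip
\centerline{\bf APPENDIX C}
\bigskip

We prove cyclicity by constructing mirror operators, following the strategy used for the
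two-sided hole in \cite{pw,kol,xu}. Let polynomials in the generators act on
$L^2(\rho\,ds)\otimes\cH$, with $\lambda=s^2$ in each fiber. Let $\xi$ be the empty state times
the indicator function of $s^2\le E_1$, where $E_1$ exceeds all the cutoffs and windows in use.
Then $\tr X=\langle\xi,X\xi\rangle$. Only vectors with finitely many shells will occur.

The mirror of $f(H)$ is multiplication by $f(s^2)$. For $\phi_E$, define an operator $T_j$ that
inserts a shell $j$ next to the center, inside a set $O$ of shells:
\begin{equation}
(T_j\psi)(s;p_j,p_O)=\int ds_1\,\rho(s_1)\,\gamma_E(s,s_1)\,(1+K_O)^{-1/2}\,
\varphi_{s,s_1}\Big(\frac{p_j}{1+K_O}\Big)\,\psi(s_1;p_O).
\label{T}
\end{equation}
Here $\gamma_E$ equals $\gamma$ for $s^2,s_1^2\le E$ and vanishes otherwise. By \eqref{nu},
$T_j$ is bounded. Apply \eqref{nest} with $j$ as the inner shell. The shells of $O$ see the
parameter $s_1^2$ both before and after the insertion. Therefore $T_j$ and $T_j^\dagger$
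commute with $f(H)$, and with $r_i$ and $r_i^\dagger$ for $i\ne j$.

It remains to compute $r_jT_j$. As $p_j\to0$, \eqref{phi} and \eqref{T} give, in norm,
\begin{equation}
p_j^{-a}\,T_j\psi\to\Xi\psi\equiv(1+K_O)^{-h}\int ds_1\,\rho(s_1)\,\gamma_E(s,s_1)\,\psi(s_1;p_O).
\end{equation}
The limit is the same in the variables used to define $r_j$, because the rescaling tends
strongly to the identity. If $\chi$ is the cutoff in $r_j$, which may differ from that in
$T_j$, then $r_jT_j=\chi\,\Xi\,\chi$. The kernel $\gamma_E$ is real and symmetric, so $\Xi$ is
self-adjoint on $L^2(\rho\,ds)$. This is where the weight $\rho$ is singled out. We conclude
that
\begin{equation}
r_jT_j=T_j^\dagger r_j^\dagger .
\label{rT}
\end{equation}

Now set $\tilde b^\dagger[\psi]=[T_j\psi]$ and $\tilde b[\psi]=\sum_i[T_i^\dagger\psi]$, and
let $\tilde\phi_E=\tilde b+\tilde b^\dagger$. By \eqref{labels},
\begin{equation}
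[b,\tilde b]=[b^\dagger,\tilde b^\dagger]=0,\qquad[b,\tilde b^\dagger]=r_jT_j,\qquad
[b^\dagger,\tilde b]=-T_j^\dagger r_j^\dagger .
\end{equation}
By \eqref{rT}, $\tilde\phi_E$ commutes with every generator. Comparing \eqref{v} with \eqref{T}
also shows that $\tilde\phi_E\xi=\phi_E\xi$.

Every generator $g$ thus has a mirror $\tilde g$ that commutes with all polynomials $X$ and
obeys $\tilde g\xi=g\xi$ and $\tilde g^\dagger\xi=g^\dagger\xi$. Consequently
\begin{equation}
\langle\xi,Xg\xi\rangle=\langle\xi,\tilde gX\xi\rangle=\langle g^\dagger\xi,X\xi\rangle
=\langle\xi,gX\xi\rangle .
\end{equation}
This gives $\tr X^\dagger X=\tr XX^\dagger$ for polynomials $X=\Pi_{W'}X\Pi_W$. The bound
$|X_\infty|\le\|X\|$ extends it to their norm limits.

\bigskip
\centerline{\bf APPENDIX D}
\bigskip

For Boltzmann statistics we label the shells in the order in which they were added and do not
symmetrize. We let $b=r_N$ remove the last one. The spectrum \eqref{spec} is unchanged, and
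each set of occupation numbers now gives $N!/\prod_j\cN_j!$ states. There are no exchange
terms, so \eqref{gram} holds with $\theta=0$ for windows of any width. Appendix B applies with
the sum in \eqref{labels} reduced to one term.

In Appendix C, let $\tilde b^\dagger$ put the new shell first in the order, and let $\tilde b$
remove the first shell. On states with at least one shell, $b$ and $\tilde b^\dagger$ act on
different shells and commute. On the empty state their commutator is $r_jT_j$. Equation
\eqref{rT} again makes $\tilde\phi_E$ commute with the field, and \eqref{main} holds as before.

\end{document}
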